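\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\calE}{\mathcal{E}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\calQ}{\mathcal{Q}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\sprod}[1]{\langle #1\rangle}
\DeclareMathOperator{\gap}{gap}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\supp}{supp}

\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{assumption}{Assumption}
\newtheorem{defi}{Definition}

\title{On the linear convergence rate of the double oracle algorithm for continuous games}
\author{Claude}
\date{Autonomous unpublished manuscript}

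\begin{document}
\maketitle

\begin{abstract}
We study the speed of the double oracle algorithm, which computes mixed Nash equilibria by solving a finite subgame and adding a best response for each player. For $C^2$ payoffs on cubes of dimension $d$, the worst-case number of iterations needed for accuracy $\epsilon$ has order $\epsilon^{-d/2}$. Our main results show that $O(\log(1/\epsilon))$ iterations typically suffice: for an open and dense set of smooth games, for almost every polynomial game, and in expectation for every game of finite rank under a random linear perturbation. These results hold for any number of players, with or without a zero-sum structure, and for every way of selecting equilibria and best responses.
\end{abstract}

\section{Introduction}

\subsection{The problem}

Consider a game with $N$ players. Player $i$ picks a point in a compact metric space $\Omega_i$ and receives a continuous payoff $u_i(x_1,\dots,x_N)$. A \emph{profile} is a tuple $\sigma=(\sigma_1,\dots,\sigma_N)$ of probability measures on the sets $\Omega_i$. Against $\sigma$, the pure strategy $x\in\Omega_i$ earns
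\[
 U_i^\sigma(x)=\int u_i(x,x_{-i})\prod_{j\ne i}d\sigma_j(x_j).
\]
The maximizers of $U_i^\sigma$ are the \emph{best responses} of player $i$. The task is to find a profile such that
\begin{equation}\label{eq:gap}
 \gap(\sigma):=\sum_{i=1}^N\gap_i(\sigma)\le\epsilon,\qquad
 \gap_i(\sigma):=\max_{\Omega_i}U_i^\sigma-\int U_i^\sigma\,d\sigma_i .
\end{equation}
The profiles with zero gap are the mixed Nash equilibria.

The \emph{double oracle} algorithm of McMahan, Gordon and Blum \cite{MGB} keeps a finite set of strategies for each player. It computes an equilibrium of the resulting finite game, adds a best response to each set, and repeats. Adam, Hor\v{c}\'ik, Kasl and Kroupa \cite{AHKK} proved that it converges in continuous zero-sum games, and left the analysis of its speed as an open problem. We determine this speed for smooth games, both in the worst case and generically, and for typical games of finite rank.

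\subsection{Applications}

The algorithm is used when the strategies are too numerous to list but best responses can be computed. It is a standard tool for security games \cite{Jain}, and it is the basis of the PSRO framework in multi-agent reinforcement learning \cite{PSRO}. Classical classes of continuous games are the polynomial games of Dresher, Karlin and Shapley \cite{DKS} and, more generally, the separable or finite rank games \cite{SOP}. For variational inequalities the same scheme is called simplicial decomposition, and is used for traffic equilibria \cite{LH}.

\subsection{Earlier results on games}

Kroupa and Votroubek \cite{KV} extended the convergence theorem of \cite{AHKK} to general-sum games with many players. Both proofs use compactness and give no rate. Assos et al.\ \cite{Assos} analyzed variants of the algorithm in terms of combinatorial dimensions of the game. Their bounds are at least polynomial in $1/\epsilon$. On the negative side, Zhang and Sandholm \cite{ZS} constructed finite games on which the algorithm needs exponentially many iterations in the size of their description.

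For a different algorithm, a particle method, Wang and Chizat \cite{WC} proved local linear convergence in zero-sum games with a unique non-degenerate equilibrium. We know of no earlier linear rate for the double oracle algorithm in continuous games, apart from instances that reduce to a minimization problem.

\subsection{Related ideas in optimization and geometry}

\subsubsection{Exchange algorithms}

Our starting point is the analysis by Flinth, de Gournay and Weiss \cite{FGW} of an exchange algorithm for total variation minimization. Related linear rates were obtained in \cite{PW,BCFW}. The argument of \cite{FGW} has three parts. A new point maximizes a smooth certificate that is controlled at all old points, so the violation is at most quadratic in the distance to these points. Non-degeneracy confines the new points to small balls. A covering argument then shows that a bounded number of iterations reduces the radius of the balls by a fixed factor.

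The confinement in \cite{FGW} comes from a strongly convex dual objective. A game has no objective that improves along the iterations, and successive iterates may be close to different equilibria. We therefore sort the iterations by the size of their gap and apply the covering argument to each class, regardless of when its members occur.

\subsubsection{Genericity and random perturbations}

We remove the non-degeneracy assumption in two ways. The first is a transversality argument of the kind used by Harsanyi \cite{Harsanyi} for finite games. The second is a smoothed analysis in the sense of Spielman and Teng \cite{ST}. There we replace the balls of \cite{FGW} by ellipsoids attached to the log-Laplace transform of a convex set. The self-concordance of this transform is due to Bubeck and Eldan \cite{BE}. The idea of integrating its Hessian determinant by a change of variables comes from Klartag \cite{Klartag}. The resulting covering is related to the economic cap coverings of B\'ar\'any and Larman \cite{BL}.

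\subsection{Contribution}

Let $T(\epsilon)$ be the largest number of iterations with gap above $\epsilon$ in any run of the algorithm on a given game. We prove the following.
\begin{enumerate}
\item For $C^2$ payoffs on cubes of dimension at most $d$, we have $T(\epsilon)=O(\epsilon^{-d/2})$. This is sharp over bounded sets of $C^2$ zero-sum games, even when all restricted equilibria and best responses are unique (Theorem \ref{th:general} and Section \ref{ex:bumps}).
\item For an open and dense set of smooth games, $T(\epsilon)=O(\log(1/\epsilon))$ (Theorems \ref{th:linear} and \ref{th:generic}).
\item For every normalized game of rank $n$, with arbitrary compact strategy sets, a random linear perturbation of size $\rho$ gives
\[
 \E\,T(\epsilon)\le (C_0n^{5/2}/\rho)^n\,\lceil\log_2(4/\epsilon)\rceil ,
\]
where $C_0$ is an absolute constant (Theorem \ref{th:smoothed}). The logarithm cannot be improved, and the exponent of $1/\rho$ must grow linearly with $n$ (Sections \ref{ex:cyclic} and \ref{ex:bisection}).
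\item Consequently, $T(\epsilon)=O(\log(1/\epsilon))$ for almost every polynomial game of any given degree (Corollary \ref{cor:poly}). Perturbed finite games of fixed rank are solved \emph{exactly} in an expected number of iterations linear in the bit length of the data (Corollary \ref{cor:finite}). Without perturbation this number can be exponential (Section \ref{ex:slow}).
\end{enumerate}
The genericity statements also hold within the class of two-player zero-sum games.

\section{Preliminaries}

\subsection{Notation}

We write $|\cdot|$ for the Euclidean norm and $B_R$ for the closed ball of radius $R$ around the origin. The volume of $B_1\subset\R^n$ is $\omega_n\ge(2/\sqrt n)^n$.

A \emph{face} of $[0,1]^d$ is a product of $d$ sets, each equal to $\{0\}$, $\{1\}$ or $(0,1)$. The $3^d$ faces partition the cube. The coordinates that range over $(0,1)$ are called \emph{free}. For a function $U$, we denote by $\nabla_fU(x)$ and $\nabla_f^2U(x)$ the gradient and Hessian in the free coordinates of the face containing $x$.

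A profile $\sigma$ is \emph{balanced} if each $U_i^\sigma$ is constant on $\supp\sigma_i$. This constant is then $\max U_i^\sigma-\gap_i(\sigma)$. Equilibria of the game and of its finite subgames are balanced.

\subsection{Existence results and standard tools}

The set of profiles is compact in the weak-$*$ topology, and the gap is continuous on it. Equilibria exist by Glicksberg's theorem \cite{Glicksberg}. We use the parametric transversality theorem in the following form \cite[Chapter 2]{GP}.

\begin{prop}\label{prop:trans}
Let $\calW$ be an open subset of a finite dimensional affine space, and let $\calQ$ be a finite dimensional vector space. Let $\Theta:\calW\times\calQ\to\R^D$ be smooth, with $\Theta(w,\cdot)$ affine and onto for every $w$. Let $Z$ be a submanifold of $\R^D$. For almost every $b\in\calQ$ the following hold.
\begin{enumerate}[(i)]
\item If the codimension of $Z$ exceeds $\dim\calW$, then $\Theta(\cdot,b)$ takes no value in $Z$.
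\item If $D=\dim\calW$, then the derivative of $\Theta(\cdot,b)$ is invertible at each of its zeros.
\end{enumerate}
\end{prop}

The first part of the next statement is from \cite{BE}, and the second is \cite[Theorem 2.1.1]{NN}.

\begin{prop}\label{prop:sc}
\begin{enumerate}[(i)]
\item A centered real random variable $Y$ with a log-concave law satisfies $|\E Y^3|\le2(\E Y^2)^{3/2}$.
\item Let $\Psi\in C^3(\R^n)$ have a positive definite Hessian, and set $\norm q_p=\sprod{q,\Psi''(p)q}^{1/2}$. Suppose that $|\Psi'''(p)[q,q,q]|\le2\norm q_p^3$ for all $p,q$. If $\norm{z-p}_p\le t<1$, then
\begin{equation}\label{eq:dikin}
 (1-t)\norm q_p\le\norm q_z\le(1-t)^{-1}\norm q_p\quad\text{for all }q .
\end{equation}
\end{enumerate}
\end{prop}

Finally, we use the Tarski--Seidenberg theorem \cite{BCR}: a set defined by a first-order formula with polynomial equalities and inequalities is semialgebraic. A semialgebraic subset of $\R$ is a finite union of points and intervals.

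\section{The double oracle algorithm and its convergence for smooth games}

\subsection{The algorithm}

Start from nonempty finite sets $X_i^0\subset\Omega_i$. For $k=0,1,\dots$:
\begin{enumerate}
\item Choose an equilibrium $\sigma^k$ of the game restricted to $X_1^k\times\dots\times X_N^k$.
\item For each $i$, choose a best response $x_i^k\in\Omega_i$ to $\sigma^k$, and set $X_i^{k+1}=X_i^k\cup\{x_i^k\}$.
\end{enumerate}
Any sequence obtained in this way is a \emph{run}. Step 1 means that
\begin{equation}\label{eq:basic}
 U_i^{\sigma^k}(x_i^k)-U_i^{\sigma^k}(x)\ge\gap_i(\sigma^k)\quad\text{for all }x\in X_i^k .
\end{equation}
For $\epsilon\ge0$ we define
\[
 T(\epsilon)=\sup_{\text{runs}}\ \#\{k:\gap(\sigma^k)>\epsilon\}.
\]
Every run solves \eqref{eq:gap} at some index $k\le T(\epsilon)$. A bound $T(\epsilon)\le C\log(2/\epsilon)$ for $0<\epsilon\le1$ therefore gives $\min_{j\le k}\gap(\sigma^j)\le2e^{-k/C}$ for all large $k$. This is what we mean by linear convergence.

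\subsection{A general convergence result}

The following assumption is in force in the rest of this section.

\begin{assumption}\label{ass:smooth}
We have $\Omega_i=[0,1]^{d_i}$ with $d_i\le d$, and the payoffs are of class $C^2$. The Hessian of $u_i$ in the variable $x_i$ has operator norm at most $L$, where $L>0$.
\end{assumption}

Our first lemma is the counterpart for games of the quadratic bound in \cite{FGW}.

\begin{lem}\label{lem:sep}
If $j<k$ and the points $x_i^j,x_i^k$ lie in the same face, then
\[
 \gap_i(\sigma^k)\le\frac L2|x_i^k-x_i^j|^2 .
\]
\end{lem}
\begin{proof}
We have $\nabla_fU_i^{\sigma^k}(x_i^k)=0$, and the two points differ only in free coordinates. Apply Taylor's formula to the left side of \eqref{eq:basic} with $x=x_i^j$.
\end{proof}

\begin{theo}\label{th:general}
For every $\epsilon>0$,
\[
 T(\epsilon)\le N3^d\Big(1+\sqrt{dNL/(2\epsilon)}\Big)^d .
\]
\end{theo}
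\begin{proof}
Charge each iteration with $\gap(\sigma^k)>\epsilon$ to a player $i$ with $\gap_i(\sigma^k)>\epsilon/N$, and to the face containing $x_i^k$. By Lemma \ref{lem:sep}, the points charged to the same player and face have mutual distances greater than $s=\sqrt{2\epsilon/(NL)}$. A face can be covered by at most $(1+\sqrt d/s)^d$ sets of diameter at most $s$.
\end{proof}

\subsection{Non-degenerate equilibria}

To improve on this bound, we need to know where the best responses lie. We first write down the equations satisfied by a finitely supported equilibrium.

Fix for each player a list of faces $f_{i1},\dots,f_{is_i}$, with repetitions allowed. Let $\calW$ be the set of tuples $w=(\alpha_{ia},z_{ia},\lambda_i)$ such that $\alpha_{ia},\lambda_i\in\R$, $\sum_a\alpha_{ia}=1$, and the points $z_{ia}\in f_{ia}$ are pairwise distinct for each $i$. It is an open subset of an affine space of dimension $D=\sum_{i,a}(1+\dim f_{ia})$. Put $\sigma(w)_i=\sum_a\alpha_{ia}\delta_{z_{ia}}$. The formula for $U_i^\sigma$ makes sense for these signed measures, and we define
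\[
 \Phi_u(w)=\Big(U_i^{\sigma(w)}(z_{ia})-\lambda_i,\ \nabla_fU_i^{\sigma(w)}(z_{ia})\Big)_{i,a}\in\R^D .
\]
The map $\Phi_u$ is $C^1$, and its derivative is jointly continuous in $w$ and $u\in C^2$. An equilibrium with finitely many best responses determines a zero of $\Phi_u$: list all the best responses, their masses, and the values $\lambda_i=\max U_i^\sigma$. We call this zero its \emph{parameter}.

A local maximizer $\xi$ of a function $U$ on a cube is \emph{non-degenerate} if $\nabla_f^2U(\xi)$ is invertible and the derivative of $U$ at $\xi$ in each non-free coordinate is nonzero.

\begin{defi}\label{def:regular}
An equilibrium $\sigma$ is \emph{non-degenerate} if
\begin{enumerate}[(i)]
\item each $U_i^\sigma$ has finitely many maximizers, all of positive mass for $\sigma_i$;
\item these maximizers are non-degenerate;
\item the derivative of $\Phi_u$ is invertible at the parameter of $\sigma$.
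\end{enumerate}
A game is \emph{regular} if all its equilibria are non-degenerate.
\end{defi}

Conditions (i) and (ii) correspond to those of \cite{FGW,WC}. Condition (iii) extends the notion of regularity in \cite{Harsanyi}.

\subsection{Auxiliary results}

We begin with the standard stability of a non-degenerate maximizer.

\begin{lem}\label{lem:stable}
Let $\xi$ be a non-degenerate maximizer of $U\in C^2([0,1]^d)$. There are arbitrarily small boxes $J=\{x\in[0,1]^d:\norm{x-\xi}_\infty\le\tau\}$ and a constant $\gamma>0$ with the following property. Every $V$ close enough to $U$ in $C^2$ has a non-degenerate local maximizer $z\in J$, in the face of $\xi$, such that
\[
 V(z)-V(x)\ge\gamma|x-z|^2\quad\text{for all }x\in J .
\]
Moreover, $z\to\xi$ as $V\to U$.
\end{lem}
\begin{proof}
Let $f$ be the face of $\xi$. Take $\tau$ and $\gamma$ small and $V$ close to $U$. Then the inward derivative of $V$ in each non-free coordinate of $f$ is at most $-\gamma$ on $J$, and $\nabla_f^2V\preceq-2\gamma I$ on $J\cap f$. So $V$ has a unique maximizer $z$ on $J\cap f$. It tends to $\xi$ as $V\to U$, hence it is not on the relative boundary of $J\cap f$, and $\nabla_fV(z)=0$. Let $x'$ be the projection of $x\in J$ on $f$. Adding the inequalities
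\[
 V(x')-V(x)\ge\gamma\norm{x-x'}_1\ge\gamma|x-x'|^2,\qquad V(z)-V(x')\ge\gamma|x'-z|^2
\]
proves the claim.
\end{proof}

The next lemma collapses each cluster in the support of a balanced profile to one point. We let the payoffs vary too, for use in Section \ref{sec:generic}.

\begin{lem}\label{lem:collapse}
Let $\sigma^\star$ be a non-degenerate equilibrium of $u$, with parameter $w^\star$. Let $v$ be close to $u$ in $C^2$. Let $\sigma$ be close to $\sigma^\star$ and balanced for $v$, with gap $\eta$ in the game $v$. Then there is $w=(\alpha,z,\lambda)\in\calW$ such that:
\begin{enumerate}[(i)]
\item every best response of player $i$ to $\sigma$ is one of the $z_{ia}$, and is non-degenerate;
\item $|\Phi_v(w)|\le C\sqrt\eta$, where $C$ depends only on $u$ and $\sigma^\star$;
\item $\sigma=\sigma(w)$ if $\eta=0$;
\item $w\to w^\star$ as $(v,\sigma)\to(u,\sigma^\star)$.
\end{enumerate}
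\end{lem}
\begin{proof}
Let $V_i^\sigma$ be defined like $U_i^\sigma$, with $v$ in place of $u$. As $(v,\sigma)\to(u,\sigma^\star)$, we have $\eta\to0$ and $V_i^\sigma\to U_i^{\sigma^\star}$ in $C^2$. Take disjoint boxes $J_{ia}$ around the atoms of $\sigma_i^\star$ as in Lemma \ref{lem:stable}. Let $z_{ia}$ be the maximizer of $V_i^\sigma$ on $J_{ia}$, and put $\alpha_{ia}=\sigma_i(J_{ia})$ and $\lambda_i=\max V_i^\sigma$.

Outside the boxes, $V_i^\sigma$ stays a fixed amount below $\lambda_i$. On $\supp\sigma_i$ it is at least $\lambda_i-\eta$. The best responses and the support therefore lie in the boxes. This gives (i), and weak-$*$ convergence gives (iv).

In particular $\alpha_{ia}>0$, so each box meets the support and $\lambda_i-\eta\le V_i^\sigma(z_{ia})\le\lambda_i$. By Lemma \ref{lem:stable}, every support point in $J_{ia}$ is within $\sqrt{\eta/\gamma}$ of $z_{ia}$. This proves (iii). Since $v_i$ and its gradient are Lipschitz, it also gives
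\[
 \norm{V_i^{\sigma(w)}-V_i^\sigma}_{C^1}\le C'\sqrt\eta .
\]
Together with $\nabla_fV_i^\sigma(z_{ia})=0$ and $|V_i^\sigma(z_{ia})-\lambda_i|\le\eta$, this proves (ii).
\end{proof}

\begin{prop}\label{prop:local}
A regular game has finitely many equilibria. Let $\Xi_i$ be the finite set of points that player $i$ uses in at least one of them. There is a constant $C$ such that, for every balanced profile $\sigma$, each best response of player $i$ is within $C\sqrt{\gap(\sigma)}$ of $\Xi_i$.
\end{prop}
\begin{proof}
Let $\sigma^\star$ be an equilibrium. By condition (iii) of Definition \ref{def:regular}, we have $|w-w^\star|\le C'|\Phi_u(w)|$ near $w^\star$. Lemma \ref{lem:collapse} with $v=u$ then gives the desired estimate for balanced profiles in a neighborhood of $\sigma^\star$. With $\eta=0$, it also shows that $\sigma^\star$ is the only equilibrium in that neighborhood. The set of equilibria is compact, so it is finite.

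Outside the union of these open neighborhoods, the gap has a positive lower bound. The estimate holds there too after enlarging $C$.
\end{proof}

\subsection{Linear convergence rate}

Lemma \ref{lem:sep} separates the new points by the square root of the gap, and Proposition \ref{prop:local} confines them to balls with a radius of the same order. We can now apply the covering argument.

\begin{theo}\label{th:linear}
For every regular game there is a constant $C_u$ such that
\[
 T(\epsilon)\le C_u\log(2/\epsilon)\quad\text{for }0<\epsilon\le1 .
\]
\end{theo}
\begin{proof}
Fix a run and $\delta>0$. Charge each iteration with $\delta<\gap(\sigma^k)\le2\delta$ to a player $i$ with $\gap_i(\sigma^k)>\delta/N$, to the face containing $x_i^k$, and to a point of $\Xi_i$ within $C\sqrt{2\delta}$ of $x_i^k$. Points with the same charge lie in a ball of radius $C\sqrt{2\delta}$ and have mutual distances greater than $\sqrt{2\delta/(NL)}$. Comparing volumes, we find at most $(1+2C\sqrt{NL})^d$ of them.

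The number of iterations with gap in $(\delta,2\delta]$ is thus at most
\[
 3^d\big(1+2C\sqrt{NL}\big)^d\sum_i\#\Xi_i ,
\]
whatever $\delta$ is. Since the gap is bounded, $O(\log(2/\epsilon))$ such intervals cover all its values above $\epsilon$.
\end{proof}

\subsection{Regular games are generic}\label{sec:generic}

\begin{theo}\label{th:generic}
For $2\le r\le\infty$, the regular games are open and dense among games with $C^r$ payoffs. The same is true among two-player zero-sum games with $C^r$ payoffs.
\end{theo}
\begin{proof}
\emph{Openness.} Suppose that $u$ is regular, that $u^l\to u$ in $C^2$, and that each $u^l$ has a degenerate equilibrium $\sigma^l$. Along a subsequence, $\sigma^l$ converges to an equilibrium $\sigma^\star$ of $u$. Lemma \ref{lem:collapse} gives $\sigma^l=\sigma(w^l)$ with $w^l\to w^\star$. For large $l$, all weights of $w^l$ are positive, its points are exactly the best responses, these are non-degenerate, and $\Phi_{u^l}'(w^l)$ is invertible. So $\sigma^l$ is non-degenerate, a contradiction.

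\emph{Density.} Polynomials are dense in $C^r$, so we may start from polynomial payoffs $u$. All functions $U_i^\sigma$ then lie in one space $\calP_i$ of polynomials, which has finite dimension $n_i$ and contains the constants.

Let $\calQ_i$ be the space of polynomials in $x_i$ of degree at most $3n_i+2$. The derivatives of order $0$, $1$ and $2$ of an element of $\calQ_i$ can be prescribed at any $n_i+1$ distinct points. Indeed, to treat one point, choose for each other point an affine function that vanishes there but not at the given point. Then multiply the cubes of these functions by a suitable quadratic polynomial.

We show that the game $u+b$ with payoffs $u_i(x)+b_i(x_i)$ is regular for almost every $b\in\prod_i\calQ_i$. Each step below involves finitely many lists of faces, so it discards only a null set of $b$.

Suppose first that a function in $b_i+\calP_i$ has $n_i+1$ distinct maximizers $z_a$, in faces $f_a$. Subtracting a constant, we find $U\in\calP_i$ with
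\[
 (b_i+U)(z_a)=0,\qquad\nabla_f(b_i+U)(z_a)=0\quad\text{for all }a .
\]
These are $n_i+1+\sum_a\dim f_a$ equations in the $n_i+\sum_a\dim f_a$ unknowns $(U,z)$, and their left sides are onto in $b_i$. By Proposition \ref{prop:trans}(i), they have no solution for almost every $b$. Every equilibrium of $u+b$ therefore has a parameter, with $s_i\le n_i$.

For such lists of faces,
\[
 \Phi_{u+b}(w)=\Phi_u(w)+\big(b_i(z_{ia}),\nabla_fb_i(z_{ia})\big)_{i,a}
\]
is smooth in $w$, and affine and onto in $b$. Proposition \ref{prop:trans}(ii) gives condition (iii) of Definition \ref{def:regular}. The subset $\{\alpha_{ia}=0\}$ of $\calW$ is empty or has dimension $D-1$, so it contains no zero of $\Phi_{u+b}$ by Proposition \ref{prop:trans}(i). This gives condition (i).

For condition (ii), append to $\Phi_{u+b}(w)$ either one derivative of $U_i^{\sigma(w)}+b_i$ at $z_{ia}$ in a non-free coordinate, or its Hessian at $z_{ia}$ in the free coordinates. The extended map is still onto in $b$. A degenerate maximizer makes it hit $\{0\}$ in the first case. In the second case it hits $\{0\}\times Z$, where $Z$ is the manifold of symmetric matrices of some fixed deficient rank. These targets have codimension greater than $D$, so they are missed for almost every $b$. Taking $b$ small proves density.

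In the zero-sum case, use the payoffs $u_1+b_1(x_1)-b_2(x_2)$ and its negative. They differ from those of $u+b$ by terms that do not depend on the player's own strategy. Such terms change neither equilibria nor best responses. In $\Phi$, they only shift $\lambda_i$ by a smooth function of $(\alpha,z)$, which preserves condition (iii).
\end{proof}

\section{Convergence for games of finite rank}\label{sec:rank}

The constant in Theorem \ref{th:linear} is not explicit, and an open and dense set of games need not be likely under a random choice. For games of finite rank we now prove an explicit bound in expectation. Assumption \ref{ass:smooth} is dropped, and the sets of best responses may be infinite.

\subsection{The perturbed game}

\begin{assumption}\label{ass:rank}
There are continuous maps $\phi_i:\Omega_i\to\R^{n_i}$ and vectors $c_i\in\R^{n_i}$ such that
\[
 u_i(x)=\big\langle\phi_i(x_i),\,F_i(\phi_1(x_1),\dots,\phi_N(x_N))+c_i\big\rangle+h_i(x_{-i}).
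\]
Here $h_i$ is continuous, and $F_i(m_1,\dots,m_N)$ is independent of $m_i$ and affine in each of the other arguments.
\end{assumption}

We call the $\phi_i$ \emph{features} and $n=\sum_in_i$ the \emph{rank} of this representation. Put $K=\prod_i\conv\phi_i(\Omega_i)\subset\R^n$, $F=(F_i)_i$ and $c=(c_i)_i$. The vector $c$ is the perturbation. The terms $h_i$ do not affect the algorithm, and can be adjusted so that a perturbed zero-sum game remains zero-sum. The next assumption is obtained by rescaling the features and then the payoffs.

\begin{assumption}\label{ass:norm}
The compact convex set $K$ lies in $B_1$, and $F:K\to B_1$ is $1$-Lipschitz.
\end{assumption}

\begin{assumption}\label{ass:noise}
The vector $c$ is random, lies in $B_1$, and has a density bounded by $1/(\omega_n\rho^n)$. For instance, it may be uniform on $B_\rho$ with $\rho\le1$.
\end{assumption}

For $\delta>0$ and $p\in\R^n$, define the cap
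\[
 K_\delta(p)=\Big\{a\in K:\sprod{p,a}\ge\max_{m\in K}\sprod{p,m}-2\delta\Big\}.
\]
Fix $\theta\in(0,1]$. The exact algorithm corresponds to $\theta=1$, and smaller values will be used in Section \ref{sec:inexact}.

\begin{defi}
A \emph{$\delta$-chain} for $c$ is a finite sequence of pairs $(m_k,a_k)\in K\times K$ such that, with $p_k=F(m_k)+c$,
\[
 m_k,a_k\in K_\delta(p_k)\quad\text{for all }k,\qquad
 \sprod{p_k,a_k-a_j}\ge\theta\delta\quad\text{for all }j<k .
\]
The supremum of the lengths of $\delta$-chains is denoted by $\ell_\delta(c)$.
\end{defi}

The sets $\{c:\ell_\delta(c)\ge l\}$ are closed because $K$ is compact, so $\ell_\delta$ is measurable.

\begin{lem}\label{lem:chain}
Let Assumptions \ref{ass:rank} and \ref{ass:norm} hold, and let $|c|\le1$ and $0<\epsilon\le1$. Then
\[
 T(\epsilon)\le\sum_{j=1}^{\lceil\log_2(4/\epsilon)\rceil}\ell_{2^{2-j}}(c).
\]
\end{lem}
\begin{proof}
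Given a run, put
\[
 m_k=\Big(\int\phi_i\,d\sigma_i^k\Big)_i,\qquad a_k=\big(\phi_i(x_i^k)\big)_i,\qquad p_k=F(m_k)+c .
\]
Since $F_i$ is affine in each argument, $U_i^{\sigma^k}$ equals $\sprod{\phi_i(\cdot),(p_k)_i}$ up to a constant. Hence $a_k$ maximizes $\sprod{p_k,\cdot}$ on $K$, and $\gap(\sigma^k)=\sprod{p_k,a_k-m_k}\le4$. Summing \eqref{eq:basic} over the players gives
\begin{equation}\label{eq:progress}
 \sprod{p_k,a_k-a_j}\ge\gap(\sigma^k)\quad\text{for }j<k .
\end{equation}
So any finite set of iterations with gap in $(\delta,2\delta]$ forms a $\delta$-chain. The values of $\delta$ in the statement give intervals that cover $(\epsilon,4]$.
\end{proof}

\subsection{Auxiliary results}

In this subsection and the next we fix $0<\delta\le2$ and use only Assumption \ref{ass:norm}. We need cells that are adapted to the shape of $K$ at accuracy $\delta$. Let $dm$ be Lebesgue measure on the affine hull of $K$, and set
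\[
 \Psi(p)=\log\int_Ke^{\sprod{p,m}/\delta}\,dm+\frac{|p|^2}2 .
\]
Let $\nu_p$ be the probability measure on $K$ with density proportional to $e^{\sprod{p,m}/\delta}$. Denote its mean by $g(p)\in K$ and its covariance by $\Sigma(p)$. Differentiation gives $g'=\Sigma/\delta$ and
\[
 \delta\Psi'(p)=g(p)+\delta p,\qquad H(p):=\delta\Psi''(p)=\Sigma(p)/\delta+\delta I .
\]
The local norms of $\Psi$ and their balls are
\[
 \norm q_p^2=\frac{\sprod{q,H(p)q}}\delta=\frac{\sprod{q,\Sigma(p)q}}{\delta^2}+|q|^2,\qquad
 \calE(p,t)=\{z:\norm{z-p}_p\le t\}.
\]
The derivative $\Psi'''(p)[q,q,q]$ is the third central moment of $\sprod{q,m}/\delta$ under $\nu_p$. This variable is log-concave or constant. By Proposition \ref{prop:sc}, inequality \eqref{eq:dikin} holds. We set
\[
 \Lambda=13n,\qquad r=\frac\theta{4\Lambda}.
\]

The first lemma confines all the caps attached to one ellipsoid to a multiple of its polar.

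\begin{lem}\label{lem:cap}
If $z\in\calE(p,1/2)$ and $a\in K_\delta(z)$, then
\[
 |\sprod{q,a-g(p)}|\le\Lambda\delta\norm q_p\quad\text{for all }q .
\]
\end{lem}
\begin{proof}
Let $t=1/(n+1)$ and $S(m)=(1-t)m+ta$. The map $S$ sends $K$ into $K$, with Jacobian at least $(1-t)^n\ge1/e$. For $m\in K$,
\[
 \sprod{z,S(m)}\ge\sprod{z,m}-2t\delta\ge\sprod{z,m}-\delta .
\]
A change of variables therefore gives $\int\varphi\circ S\,d\nu_z\le e^2\int\varphi\,d\nu_z$ for every $\varphi\ge0$. Take $\varphi(m)=\sprod{q,m-g(z)}^2$. Jensen's inequality on the left side yields
\[
 t^2\sprod{q,a-g(z)}^2\le e^2\sprod{q,\Sigma(z)q}\le e^2\delta^2\norm q_z^2 .
\]
By \eqref{eq:dikin}, it follows that $|\sprod{q,a-g(z)}|\le2e(n+1)\delta\norm q_p$.

For $y$ on the segment from $p$ to $z$, the Cauchy--Schwarz inequality and \eqref{eq:dikin} give
\[
 |\sprod{q,g'(y)(z-p)}|\le\delta\norm q_y\norm{z-p}_y\le2\delta\norm q_p .
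\]
Hence $|\sprod{q,g(z)-g(p)}|\le2\delta\norm q_p$. Finally, $2e(n+1)+2\le13n$.
\end{proof}

The second lemma takes the place of Lemma \ref{lem:sep}.

\begin{lem}\label{lem:cell}
For every $\delta$-chain and every $p$, at most $6/\theta$ indices $k$ satisfy $p_k\in\calE(p,r)$.
\end{lem}
\begin{proof}
Let $j<k$ be two such indices. For $z\in\{p_j,p_k\}$, Lemma \ref{lem:cap} applied to $a_j$ and to $a_k$ gives
\[
 |\sprod{z-p,a_k-a_j}|\le2\Lambda\delta r=\theta\delta/2 .
\]
By the definition of a chain, $\sprod{p_k,a_k-a_j}\ge\theta\delta$ and $\sprod{p_j,a_k-a_j}\le2\delta$. Therefore
\[
 \theta\delta/2\le\sprod{p,a_k-a_j}\le5\delta/2 .
\]
Along these indices, $\sprod{p,a_k}$ increases by at least $\theta\delta/2$ at each step and by at most $5\delta/2$ in total. There are at most $1+5/\theta\le6/\theta$ of them.
\end{proof}

A chain for $c$ can visit $\calE(p,r)$ only if $c$ belongs to the compact set
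\[
 W(p)=\{z-F(m):z\in\calE(p,r),\ m\in K_\delta(z)\}.
\]
The third lemma bounds its volume. The pairs $(z,m)$ range over a set in $\R^{2n}$, but by polarity this set is thin in $n$ directions.

\begin{lem}\label{lem:volume}
For every $p$,
\[
 \vol W(p)\le\big(32\sqrt n\,\Lambda/r\big)^n\det(I+H(p))\,\vol\calE(p,r/4).
\]
\end{lem}
\begin{proof}
Use an orthonormal eigenbasis of $H=H(p)$, with eigenvalues $\mu_1,\dots,\mu_n>0$. Let $z\in\calE(p,r)$ and $m\in K_\delta(z)$. The $l$-th coordinate of $z-p$ has absolute value at most $r\sqrt{\delta/\mu_l}$. By Lemma \ref{lem:cap}, that of $m-g(p)$ has absolute value at most $\Lambda\sqrt{\delta\mu_l}$.

Put $s=r\sqrt\delta$. The set of these pairs $(z,m)$ can be covered by at most
\[
 \prod_{l=1}^n\big(1+\mu_l^{-1/2}\big)\Big(1+\frac\Lambda r\mu_l^{1/2}\Big)
 \le\Big(\frac{2\Lambda}r\Big)^n\frac{\det(I+H)}{\sqrt{\det H}}
\]
cubes of side $2s$ in $\R^{2n}$. Here we used $\Lambda/r\ge1$ and $(1+\sqrt\mu)^2\le2(1+\mu)$. Since $F$ is $1$-Lipschitz, the values of $z-F(m)$ coming from one cube lie in a ball of radius $4\sqrt n\,s$. Thus
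\[
 \vol W(p)\le\omega_n\Big(\frac{8\sqrt n\,\Lambda s}r\Big)^n\frac{\det(I+H)}{\sqrt{\det H}} .
\]
It remains to note that $\vol\calE(p,r/4)=\omega_n(s/4)^n/\sqrt{\det H}$.
\end{proof}

\subsection{Fixed scale estimate}

We can now bound the average length of a chain independently of $\delta$ and of $K$. This is the substitute for non-degeneracy.

\begin{prop}\label{prop:scale}
Let Assumption \ref{ass:norm} hold and let $0<\delta\le2$. Then $\ell_\delta$ is finite on $B_1$, and
\[
 \int_{B_1}\ell_\delta(c)\,dc\le\omega_n\big(C_0n^{5/2}/\theta^2\big)^n,\qquad C_0=3\cdot10^6 .
\]
\end{prop}
\begin{proof}
Choose a maximal set $P\subset B_2$ such that the ellipsoids $\calE(p,r/4)$, $p\in P$, are pairwise disjoint. They lie in $B_3$, because $\norm q_p\ge|q|$. Their volumes are bounded below, because $\Sigma\preceq I$. So $P$ is finite.

The ellipsoids $\calE(p,r)$, $p\in P$, cover $B_2$. Indeed, for $p'\in B_2$, maximality gives $p\in P$ and a point $z\in\calE(p,r/4)\cap\calE(p',r/4)$. Applying \eqref{eq:dikin} twice, we get
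\[
 \norm{p'-z}_p\le(1-r/4)^{-2}\norm{p'-z}_{p'}\le r/2 ,
\]
and so $\norm{p'-p}_p\le r$.

For $c\in B_1$, all vectors $p_k$ of a chain lie in $B_2$. If $p_k\in\calE(p,r)$, then $c=p_k-F(m_k)\in W(p)$. Lemma \ref{lem:cell} now gives
\[
 \ell_\delta(c)\le\frac6\theta\sum_{p\in P}\mathbf 1_{W(p)}(c)<\infty .
\]
For $z\in\calE(p,r/4)$ we have $H(p)\preceq2H(z)$ by \eqref{eq:dikin}, and hence $\det(I+H(p))\le2^n\det(I+H(z))$. Lemma \ref{lem:volume} and the disjointness of the small ellipsoids imply
\[
 \sum_{p\in P}\vol W(p)\le\big(64\sqrt n\,\Lambda/r\big)^n\int_{B_3}\det(I+H(z))\,dz .
\]
The integrand is the Jacobian of the map $z\mapsto z+\delta\Psi'(z)=(1+\delta)z+g(z)$. This map is the gradient of a strictly convex function, so it is injective. It sends $B_3$ into $B_{10}$. The integral is therefore at most $10^n\omega_n$. We conclude with $\Lambda/r=676n^2/\theta$ and $6\cdot640\cdot676\le C_0$.
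\end{proof}

\subsection{Linear convergence rates}

We take $\theta=1$ in this subsection. Expectations of $T$ are understood as outer expectations, since the proofs bound $T$ by measurable functions of $c$. The initial sets and all choices in a run may depend on $c$.

\begin{theo}\label{th:smoothed}
Under Assumptions \ref{ass:rank}, \ref{ass:norm} and \ref{ass:noise}, for $0<\epsilon\le1$,
\[
 \E\,T(\epsilon)\le\big(C_0n^{5/2}/\rho\big)^n\,\lceil\log_2(4/\epsilon)\rceil .
\]
\end{theo}
\begin{proof}
Proposition \ref{prop:scale} and the bound on the density give $\E\,\ell_\delta(c)\le(C_0n^{5/2}/\rho)^n$ for every $\delta\le2$. Insert this in Lemma \ref{lem:chain}.
\end{proof}

For polynomial games, the estimate on average implies an estimate for almost every individual game.

\begin{cor}\label{cor:poly}
Let the sets $\Omega_i\subset\R^{d_i}$ be compact and semialgebraic, and fix a degree $\kappa\ge1$. For Lebesgue almost every game with polynomial payoffs of degree at most $\kappa$, there is a constant $C_u$ such that $T(\epsilon)\le C_u\log(2/\epsilon)$ for $0<\epsilon\le1$. The same holds for almost every two-player zero-sum game of this kind.
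\end{cor}
\begin{proof}
Take as features the nonconstant monomials in $x_i$ of degree at most $\kappa$, scaled so that $K\subset B_1$. The set $K$ is semialgebraic by the theorems of Carath\'eodory and Tarski--Seidenberg. Let $c_i$ be the vector of coefficients of these features in $u_i$. The other coefficients determine $F$ and the $h_i$ up to terms that do not affect the algorithm. In both classes of games, $c$ ranges over all of $\R^n$ when the other free coefficients are fixed.

Call a game \emph{good} if there are an integer $l$ and $\delta_0>0$ such that $\ell_\delta(c)\le l$ for all $\delta<\delta_0$. This property is unchanged when all payoffs are multiplied by a positive constant. After such a scaling, Assumption \ref{ass:norm} holds and $|c|\le1$. Since each $\ell_\delta(c)$ with $\delta\le2$ is finite, the terms of the sum in Lemma \ref{lem:chain} are then uniformly bounded. Good games therefore satisfy the conclusion.

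For fixed $l$, the condition $\ell_\delta(c)\le l$ says that there is no chain of length $l+1$. This is a first-order condition on $\delta$ and the coefficients. So the good games form a countable union of semialgebraic sets, which is measurable. By Fubini's theorem and scaling, it suffices to fix $F$ satisfying Assumption \ref{ass:norm} and to treat almost every $c\in B_1$.

Fatou's lemma and Proposition \ref{prop:scale} give $\liminf_{j\to\infty}\ell_{2^{-j}}(c)<\infty$ for almost every $c\in B_1$. For such a $c$ and some $l$, the set $\{\delta>0:\ell_\delta(c)\le l\}$ accumulates at $0$. It is semialgebraic, so it contains an interval $(0,\delta_0)$.
\end{proof}

For finite games, we can bound the number of iterations before an exact equilibrium is found.

\begin{cor}\label{cor:finite}
Let Assumptions \ref{ass:rank}, \ref{ass:norm} and \ref{ass:noise} hold, and suppose that $\phi_i(\Omega_i)\subset Q^{-1}\Z^{n_i}$ for an integer $Q\ge1$. Then
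\[
 \E\,T(0)\le8n^2\big(C_0n^{5/2}/\rho\big)^n\log_2(3Q).
\]
\end{cor}
\begin{proof}
The set $A=\prod_i\phi_i(\Omega_i)$ has at most $M=(3Q)^n$ points. By \eqref{eq:progress}, the iterations with positive gap have distinct vectors $a_k\in A$. Hence $T(0)\le M$.

Put $\epsilon=M^{-n-4}$, and suppose that some run has an iteration with gap in $(0,\epsilon]$. Let $(m,a,p)$ be its vectors, as in Lemma \ref{lem:chain}. The profile is balanced, so $m$ is a convex combination of points of $A$ on which $\sprod{p,\cdot}$ is constant. By Carath\'eodory's theorem, a set $S$ of at most $n+1$ such points suffices. Let $V$ be the span of $S-S$. Then $p\in V^\perp$, and the gap equals $\sprod{p,v}$, where $v$ is the projection of $a-m$ on $V^\perp$.

The vector $v$ is nonzero and depends only on $(S,a)$. Choose a basis of $V$ in $Q(S-S)$. It consists of at most $n-1$ integer vectors of length at most $2Q$. Then $Q^2|v|^2$ is a ratio of two positive integer Gram determinants, whose denominator is at most $(2Q)^{2(n-1)}$. Thus $|v|\ge1/M$.

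It follows that $c$ lies in the image of
\[
 \{(m,p):m\in\conv S,\ p\in V^\perp\cap B_2,\ 0\le\sprod{p,v}\le\epsilon\}
\]
under the $\sqrt2$-Lipschitz map $(m,p)\mapsto p-F(m)$. This set lies in an affine space of dimension $n$, where its volume is at most $4^nM\epsilon$. Its image has volume at most $6^nM\epsilon$. There are at most $M^{n+2}$ pairs $(S,a)$. So $T(0)=T(\epsilon)$ outside an event of probability at most
\[
 \frac{6^nM^{n+3}\epsilon}{\omega_n\rho^n}\le\frac1M\Big(\frac{3\sqrt n}\rho\Big)^n .
\]
Therefore $\E\,T(0)\le\E\,T(\epsilon)+(3\sqrt n/\rho)^n$. Apply Theorem \ref{th:smoothed}, and note that
\[
 1+\lceil\log_2(4/\epsilon)\rceil\le4+n(n+4)\log_2(3Q)\le8n^2\log_2(3Q).\qedhere
\]
\end{proof}

\section{Inexact oracles and variational inequalities}\label{sec:inexact}

Proposition \ref{prop:scale} uses neither the product structure of $K$ nor any monotonicity of $F$. It therefore covers a larger class of methods.

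\begin{theo}\label{th:inexact}
Let Assumptions \ref{ass:norm} and \ref{ass:noise} hold, and let $\theta,\epsilon\in(0,1]$. For a sequence $(m_k,a_k)$ in $K\times K$, put $p_k=F(m_k)+c$ and $\eta_k=\max_{a\in K}\sprod{p_k,a-m_k}$. Consider all sequences such that
\[
 \sprod{p_k,a_k-m_k}\ge0,\qquad\sprod{p_k,a_k-a_j}\ge\theta\eta_k\quad\text{for }j<k .
\]
For all of them, the number of indices with $\eta_k>\epsilon$ is bounded by one function of $c$ whose expectation is at most
\[
 \big(C_0n^{5/2}/(\theta^2\rho)\big)^n\,\lceil\log_2(4/\epsilon)\rceil .
\]
\end{theo}
\begin{proof}
We have $\eta_k\le4$, and any finite set of indices with $\eta_k\in(\delta,2\delta]$ forms a $\delta$-chain. Sum the bound of Proposition \ref{prop:scale} over the values of $\delta$ in Lemma \ref{lem:chain}.
\end{proof}

With $\theta=1$, the theorem applies to simplicial decomposition for a Lipschitz variational inequality, provided that all generated points are kept. For games, it allows both steps of the algorithm to be inexact. It is enough that $\sigma_i^k$ be supported on $X_i^k$ and that
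\[
 \sum_i\Big(U_i^{\sigma^k}(x_i^k)-\max_{X_i^k}U_i^{\sigma^k}\Big)\ge\theta\gap(\sigma^k).
\]

Our bounds count iterations. They do not include the cost of finding best responses or of solving the restricted games. For games of infinite rank we have proved a linear rate on an open and dense set, but no bound in expectation.

\section{Examples and lower bounds}

The following four examples have two players, whose strategies we denote by $x$ and $y$.

\subsection{Example 1: the worst case for smooth zero-sum games}\label{ex:bumps}

We embed in a cube a game in which the bigger number wins, as used in \cite{ZS}. Divide $[0,1]^d$ into $M=q^d$ cubes of side $1/q$, with centers $z_0,\dots,z_{M-1}$. Fix a smooth function $\chi$ with values in $[0,1]$, supported in $(-\frac12,\frac12)^d$ and equal to $1$ only at the origin. Let $A$ be the antisymmetric matrix with $A_{ab}=2$ for $a=b+1$ and $A_{ab}=1$ for $a>b+1$. Put
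\[
 u_1(x,y)=-u_2(x,y)=q^{-2}\sum_{a,b}A_{ab}\,\chi(q(x-z_a))\,\chi(q(y-z_b)).
\]
The $C^2$ norm of these payoffs is bounded independently of $q$.

Start both players from $\{z_0\}$, and suppose that both hold $\{z_0,\dots,z_k\}$ with $k\le M-2$. The restricted game has value $0$, and $z_k$ strictly beats every other available strategy. Its only equilibrium is therefore $(z_k,z_k)$. The only best response is $z_{k+1}$, and the gap is $4q^{-2}$. By induction, the first $q^d-1$ iterations all have this gap. The order $\epsilon^{-d/2}$ in Theorem \ref{th:general} is thus attained.

\subsection{Example 2: slow games of finite rank}\label{ex:slow}

Let $\psi$ be nondecreasing on a compact set $\Omega\subset\R$, and let $t_{k+1}=\psi(t_k)$ be a strictly decreasing orbit in $\Omega$. On $\Omega\times\Omega$, consider the general-sum game
\[
 u_1(x,y)=-(x-\psi(y))^2,\qquad u_2(x,y)=-(y-\psi(x))^2 .
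\]
Each player prefers the points closest to the mean of $\psi$ under the opponent's strategy.

Start from $\{t_0\}$, and suppose that both players hold $\{t_0,\dots,t_k\}$. Let $t_j$ be the largest point used by either player in a restricted equilibrium. If $j<k$, both means are at most $t_{j+1}<t_j$, so $t_{j+1}$ is strictly better than $t_j$, which is impossible. The only restricted equilibrium is therefore $(t_k,t_k)$. The only best response is $t_{k+1}$, and the gap is $2(t_k-t_{k+1})^2$.

First take $\Omega=[0,\frac12]$, $\psi(t)=t-t^2$ and $t_0=\frac12$. Then $1/t_{k+1}\le1/t_k+2$, so the gap at step $k$ is at least $2(2k+2)^{-4}$. The exceptional set in Corollary \ref{cor:poly} can thus be nonempty.

Next take $\Omega=\{0,1/q,\dots,1\}$, $\psi(t)=t-1/q$ and $t_0=1$. The first $q$ iterations have gap $2q^{-2}$. With the features $(t,t^2)/2$, this game has rank $4$ and $Q=2q^2$. It satisfies Assumption \ref{ass:norm} after the payoffs are multiplied by an absolute constant. Without perturbation, $T(0)$ can therefore be exponential in $\log Q$.

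\subsection{Example 3: the dependence on the perturbation}\label{ex:cyclic}

Fix $d$, let $q$ be a large integer, and put $M=q^d$. Both players choose an element of $\Z/M\Z$, with
\[
 u_1(x,y)=u_2(y,x)=\frac1{2d}\sum_{l=1}^d\cos\frac{2\pi(x-y-3/4)}{q^l}.
\]
With the features $\phi(x)=(2d)^{-1/2}(\cos(2\pi x/q^l),\sin(2\pi x/q^l))_{l\le d}$, the rank is $n=4d$ and $F$ is an orthogonal linear map. So Assumption \ref{ass:norm} holds.

We have $u_1=\frac12-\frac1dG(x-y-\frac34)$, where $G(\tau)=\sum_l\sin^2(\pi\tau/q^l)$. As $q\to\infty$,
\[
 G(1/4)\sim\frac1{16}\frac{\pi^2}{q^2},\qquad G(-3/4)\sim\frac9{16}\frac{\pi^2}{q^2}.
\]
If $x-y\notin\{0,1\}$, then $x-y-\frac34$ has a representative $\tau$ modulo $M$ with $\frac54\le|\tau|\le M/2$. For some $l\le d$, the number $|\tau|/q^l$ lies in $[(1-1/q)/q,\,1-1/q]$. Hence $G(\tau)\ge(1-o(1))\pi^2/q^2$, uniformly in $\tau$.

Put $\rho=1/(dq^2)$. Against $y$, the best strategy is $y+1$ and the second best is $y$. For large $q$, each of the two exceeds all later strategies in this ranking by at least $4\rho$. A perturbation with $|c|\le\rho$ changes payoff differences by at most $\sqrt2\rho$, so it preserves the ranking.

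For every such $c$, there is consequently a run in which both players hold $\{0,\dots,k\}$ and select the restricted equilibrium $(k,k)$, for all $k\le M-2$. Its gaps exceed $\rho$, so
\[
 T(\rho)\ge q^d-1=(d\rho)^{-n/8}-1 .
\]
The exponent of $1/\rho$ in Theorem \ref{th:smoothed} is thus optimal up to a factor $8$ for these ranks.

\subsection{Example 4: the logarithm is necessary}\label{ex:bisection}

Let $x\in[0,1]$, $y\in\{0,1\}$ and
\[
 u_1(x,y)=2x(y+\beta)-\alpha x^2,\qquad u_2(x,y)=2y(t-x).
\]
The games with $(\alpha,\beta,t)$ near $(1,0,\frac12)$ are the small perturbations of one game with features $(x,x^2)$ and $y$. They are zero-sum up to terms that do not depend on the player's own strategy. If the second player's strategy has mean $\bar y$, the first player prefers the points closest to the target $(\bar y+\beta)/\alpha$. As $\bar y$ ranges over $[0,1]$, the target takes all values in $[\frac14,\frac34]$.

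Start both players from $\{0,1\}$, and suppose that $t$ is not a dyadic rational. Let $a<t<b$ be the neighbors of $t$ in $X_1^k$, and assume inductively that $[a,b]$ is a dyadic interval of length $2^{-k}$. Its midpoint lies in $[\frac14,\frac34]$. We obtain a restricted equilibrium by letting the first player mix $a$ and $b$ with mean $t$, while the second player puts the target at the midpoint. The midpoint is then added to $X_1^k$, which continues the induction.

The gap at step $k$ of this run is $\alpha4^{-k-1}$. Hence $T(\epsilon)\ge\log_4(1/\epsilon)-O(1)$ for almost every small perturbation. The dependence on $\epsilon$ in Theorem \ref{th:smoothed} cannot be improved.

\end{document}
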